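# A Short Proof of the Dichotomy Theorem for Ordinal Ranks in MSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\exists X.\,\varphi(\vec Y,X)$ be a formula of monadic second-order logic over the binary tree whose witnesses $X$ are well-founded. Niwiński, Parys, and Skrzypczak proved that the least ordinal bounding the ranks of optimal witnesses is either below $\omega^2$ or equal to $\omega_1$, and that the alternative is decidable. We give a short proof whose only external tools are Rabin's theorems. An elementary lemma replaces each witness by a *cover* and reduces the problem to the existence of a finite bound, which we express by a single monadic sentence. The method also computes the ordinal exactly, which the original work left open.

## 1. Introduction

A termination argument usually comes with an ordinal, which measures how long termination can be postponed. If the objects involved are described in a weak formalism, one may expect that only few ordinals occur. This paper concerns one such formalism, monadic second-order logic (MSO) over the full binary tree.

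A set of nodes is *well-founded* if it meets every branch finitely often. Such a set $X$ has a countable ordinal rank, written $\operatorname{rank}(X)$. Let $\varphi(\vec Y,X)$ be an MSO formula that holds only when $X$ is well-founded, and put

$$\operatorname{rank}(\varphi)=\sup_{\vec Y}\ \min\{\operatorname{rank}(X)\mid \varphi(\vec Y,X)\},$$

where $\vec Y$ ranges over the tuples satisfying $\exists X.\,\varphi(\vec Y,X)$. This ordinal is at most $\omega_1$. Our purpose is to give a simple proof of the following result.

**Theorem 1.1** (Niwiński, Parys, Skrzypczak [8, 9]). *Either $\operatorname{rank}(\varphi)<\omega^2$ or $\operatorname{rank}(\varphi)=\omega_1$. There is an algorithm which, given $\varphi$, determines the alternative that holds and, in the first case, outputs $N\in\mathbb N$ with $\operatorname{rank}(\varphi)<\omega\cdot N$.*

The proof has two steps. First we replace a witness $X$ by a *cover*, a set that every branch must visit after each visit to $X$. A cover with at most $N$ nodes per branch certifies that $\operatorname{rank}(X)\le\omega\cdot N$. The nodes of a cover may also be placed as deep as we like. Given a countable bound on $\operatorname{rank}(\varphi)$, this lets us label covers by decreasing ordinals while allowing only a fixed finite set of labels at each depth.

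In the second step we show that such a restriction on labels forces a finite bound. Among finitely many labels there is always a greatest one. Keeping the paths that achieve it yields an object described by an MSO sentence. By Rabin's basis theorem this object can be chosen regular, and pumping gives the bound.

The second step also answers a question from [9, Section 11].

**Theorem 1.2.** *If $\operatorname{rank}(\varphi)<\omega^2$, then the numbers $k,l$ with $\operatorname{rank}(\varphi)=\omega\cdot k+l$ can be computed from $\varphi$.*

### Related work

The threshold $\omega^2$ appears in Czarnecki's study of closure ordinals in the modal $\mu$-calculus [6]. Afshari, Barlucchi, and Leigh [1] established it for the $\Sigma$-fragment, and their result is derived from Theorem 1.1 in [9]. A related dichotomy for Büchi automata is due to Skrzypczak and Walukiewicz [12].

The only proofs of Theorem 1.1 that we know are the conference and journal versions of the original one [8, 9]. The journal proof applies the Büchi–Landweber theorem [3] to a game in which one player exhibits nested combs in all runs of an automaton at once. The game has two sides and two branching modes, and its analysis uses two auxiliary ranks. One direction unravels a strategy into trees whose witnesses have large rank. The other needs a positional strategy in a second, infinite game. None of these constructions is needed here.

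We do reuse three ideas from [9], in a simpler setting:

- pumping a finite-state solution [9, Section 4];
- keeping the paths that maximise an ordinal drawn from a depth-dependent finite set [9, Section 6];
- tracking truncated optimal values and grafting optimal runs below a position of maximal value [9, Sections 7 and 8].

Finite counterparts of the first two occur in Bojańczyk's proof that limitedness of cost automata is decidable [2], which builds on Colcombet and Löding [4]. The limitedness problem goes back to Hashiguchi [7]. The effective part of our Proposition 3.2 is a limitedness result for distance-parity tree automata [5] with one counter and no resets. What we add is the reduction through covers, the sentence that replaces both games, and the exact computation of the rank. No result of the papers discussed here is used in our proofs.

## 2. Basic notions

**Trees.** *Nodes* are words in $\{\mathtt L,\mathtt R\}^*$. The root is $\epsilon$, and the *depth* of $u$ is its length $|u|$. We write $u\preceq w$ if $u$ is a prefix of $w$, and then say that $w$ is *below* $u$. The strict order is $\prec$. A *branch* is a maximal chain of nodes. A *tree* over a finite alphabet $A$ is a map $t\colon\{\mathtt L,\mathtt R\}^*\to A$, and $t{\restriction}u$ is its subtree at $u$.

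**Ordinal ranks.** A *counting function* for a set of nodes $X$ is a map $f\colon X\to\eta$ into an ordinal such that $x\prec y$ implies $f(x)>f(y)$. It exists exactly when $X$ is well-founded. The least possible $\eta$ is $\operatorname{rank}(X)$.

The *height* $\operatorname{ht}(X)\in\mathbb N\cup\{\infty\}$ is the supremum, over all branches, of the number of nodes of $X$ on the branch. For $n\in\mathbb N$, we have $\operatorname{rank}(X)\le n$ if and only if $\operatorname{ht}(X)\le n$.

**Formulae.** We identify a valuation of $\vec Y$ with a tree $t$ over an alphabet $A$ of bit vectors. If $\varphi(t,X)$ holds, then $t$ is an *instance* of $\varphi$ and $X$ is a *witness* for $t$. Finiteness and well-foundedness of sets are expressible in MSO.

**Automata.** A *parity automaton* over $A$ has a finite set of states $Q$, an initial state $q_I$, transitions $\Delta\subseteq Q\times A\times Q\times Q$, and a priority in $\mathbb N$ for each state. A *run from $q$* over $t$ is a tree $\rho$ over $Q$ with $\rho(\epsilon)=q$ and $(\rho(u),t(u),\rho(u\mathtt L),\rho(u\mathtt R))\in\Delta$ for all $u$. It is *accepting* if, on every branch, the greatest priority seen infinitely often is even. A tree is *accepted* if it has an accepting run from $q_I$.

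**Theorem 2.1** (Rabin [10, 11]; see [13, Section 6]).

1. *From an MSO formula over the binary tree, one can compute a parity automaton accepting exactly the valuations that satisfy it.*
2. *Let $\Sigma$ be a finite alphabet. Given an MSO formula $\theta(B_1,\dots,B_n)$ over the tree $\Sigma^*$, with one successor relation for each letter, one can decide whether some sets satisfy $\theta$. If so, one can compute regular languages $B_1,\dots,B_n\subseteq\Sigma^*$ that satisfy it.*

Item 2 combines the decidability theorem and the basis theorem. It reduces to the binary case by coding letters as blocks of equal length.

## 3. Problem formulation

We reduce Theorem 1.1 to a statement about finite ranks.

**Definition 3.1.** A *schedule* on an ordinal $\eta$ is a map $e\colon\eta\to\mathbb N$ that takes each value only finitely often. A set $Z$ *obeys* $e$ if it has a counting function $f\colon Z\to\eta$ with $e(f(z))\le|z|$ for all $z\in Z$.

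Thus the label $\beta$ becomes available at depth $e(\beta)$. Every countable ordinal has a schedule, since any injection into $\mathbb N$ is one.

**Proposition 3.2.** *Let $\psi(\vec Y,Z)$ be an MSO formula whose witnesses are well-founded.*

1. *If there is a schedule $e$ such that every instance has a witness obeying $e$, then $\operatorname{rank}(\psi)<\omega$.*
2. *One can decide whether $\operatorname{rank}(\psi)<\omega$ and, if so, compute a finite upper bound on it.*

We say that $Z$ *covers* $X$ if every branch through a node $x\in X$ contains a node $z\in Z$ with $z\succ x$. For example, the comb $\{\mathtt R^i\mathtt L^j\mid 1\le j\le i\}$ has rank $\omega$, but it is covered by $\{\mathtt R^i\mathtt Lw\mid i\in\mathbb N,\ |w|=i\}$, which has height $1$.

**Lemma 3.3.** *Let $X$ be well-founded.*

1. *If $X$ has a cover of height at most $N\in\mathbb N$, then $\operatorname{rank}(X)\le\omega\cdot N$.*
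2. *If $\operatorname{rank}(X)\le\eta$ and $e$ is a schedule on $\eta$, then $X$ has a cover that obeys $e$.*

*Proof.* (1) Let $Z$ be the cover, and let $n(u)$ be the number of nodes $z\in Z$ with $z\preceq u$. Take $x\in X$. Since $Z$ covers $X$, we have $n(x)<N$, and the tree

$$D_x=\{u\succeq x\mid n(u)=n(x)\}$$

has no infinite branch. By König's lemma, $D_x$ is finite. If $x\prec y$ are in $X$, then either $n(x)<n(y)$ or $D_y\subsetneq D_x$. Hence $x\mapsto\omega\cdot(N-1-n(x))+|D_x|$ is a counting function into $\omega\cdot N$.

(2) Fix a counting function $f\colon X\to\eta$. If a node $z$ has a proper prefix in $X$, let $\hat z$ be the longest one. Put

$$Z=\{z\mid \hat z\text{ is defined and }|z|=|\hat z|+1+e(f(\hat z))\}.$$

Consider a branch that meets $X$, and let $x$ be its last node in $X$. The node $z$ of this branch at depth $|x|+1+e(f(x))$ has $\hat z=x$, so it belongs to $Z$. Thus $Z$ covers $X$.

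If $z\prec z'$ are in $Z$, then $\hat z\preceq\hat z'$. Equality is impossible, because on $Z$ the node $\hat z$ determines $|z|$. So $z\mapsto f(\hat z)$ is a counting function for $Z$, and it satisfies $e(f(\hat z))\le|z|$. ∎

*Proof of Theorem 1.1.* Let $\psi(\vec Y,Z)$ state that $Z$ is well-founded and covers some $X$ satisfying $\varphi(\vec Y,X)$. By Lemma 3.3(2), the formulae $\psi$ and $\varphi$ have the same instances.

If $\operatorname{rank}(\psi)\le N\in\mathbb N$, then Lemma 3.3(1) gives $\operatorname{rank}(\varphi)\le\omega\cdot N<\omega\cdot(N+1)$.

If $\operatorname{rank}(\varphi)$ is countable, fix a schedule $e$ on this ordinal. By Lemma 3.3(2), every instance has a $\psi$-witness obeying $e$. Hence $\operatorname{rank}(\psi)<\omega$ by Proposition 3.2(1).

We have shown that

$$\operatorname{rank}(\varphi)<\omega_1\ \Longrightarrow\ \operatorname{rank}(\psi)<\omega\ \Longrightarrow\ \operatorname{rank}(\varphi)<\omega^2,$$

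so the three conditions are equivalent. Proposition 3.2(2) decides the middle one and supplies $N$. ∎

## 4. The dichotomy sentence

Fix $\psi$ as in Proposition 3.2. Deleting the root from a set lowers its height by at most one, and the set still obeys every schedule it obeyed. We may therefore assume that no witness contains the root, at the price of adding $1$ to the computed bound.

Take a parity automaton for $\psi$ over $A\times\{0,1\}$, with states $P$ and initial state $p_I$. We turn it into an automaton over $A$ that guesses the witness and stores it in its states. Put $Q=P\times\{0,1\}$ and $q_I=(p_I,0)$, with priorities inherited from $P$. Allow the transition $((p,i),a,(p',i'),(p'',i''))$ whenever $(p,(a,i),p',p'')$ was a transition. From now on, all runs are runs of this new automaton.

Write $c(q)$ for the bit stored in a state $q$. For a run $\rho$ from any state, let

$$Z_\rho=\{u\ne\epsilon\mid c(\rho(u))=1\}.$$

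The witnesses for $t$ are exactly the sets $Z_\rho$, where $\rho$ is an accepting run from $q_I$ over $t$.

**The graph.** Let $\Sigma=\{\mathtt L,\mathtt R\}\times\mathcal P(Q\times Q)$. We consider the directed graph with vertices $\Sigma^*\times Q$ and edges

$$(h,p)\to(h\cdot(d,E),\,q)\qquad\text{whenever }(p,q)\in E.$$

Its *source* is $(\epsilon,q_I)$. A vertex $(h,q)$ is *marked* if $c(q)=1$.

For a set of edges $B$, a *$B$-path* is a path that uses only edges of $B$. A vertex is *$B$-reachable* if a $B$-path leads to it from the source. We call $B$ *well-founded* if no $B$-path contains infinitely many marked vertices.

**Embeddings.** Any choice of relations $E_u\subseteq Q\times Q$, one for each node $u\neq\epsilon$, defines an *embedding* $g\colon\{\mathtt L,\mathtt R\}^*\to\Sigma^*$ by

$$g(\epsilon)=\epsilon,\qquad g(ud)=g(u)\cdot(d,E_{ud}).$$

Given $g$ and a run $\rho$ from $q_I$, we call a node $u$ *selected* if $(\rho(w),\rho(wd))\in E_{wd}$ for all nonempty prefixes $wd$ of $u$. Equivalently, the vertices $(g(w),\rho(w))$ with $w\preceq u$ form a path in the graph.

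**The sentence.** Let $\Psi$ be the following statement.

> There is a well-founded set of edges $B$ with the following property. For every instance $t$ and every embedding $g$, there is an accepting run $\rho$ from $q_I$ over $t$ such that $(g(u),\rho(u))$ is $B$-reachable for all selected nodes $u$.

**Remark 4.1.** The statement $\Psi$ can be effectively written in MSO over $\Sigma^*$. A set of vertices is a $Q$-indexed tuple of subsets of $\Sigma^*$. A set of edges $B$ is given by the languages

$$B_{p,q}=\{h\sigma\mid h\in\Sigma^*,\ \sigma\in\Sigma,\text{ and }(h,p)\to(h\sigma,q)\text{ belongs to }B\}.$$

Reachability and well-foundedness are then expressed as usual.

An embedding is given by its image. The images are the nonempty prefix-closed sets in which each element has, for each direction $d$, exactly one successor by a letter of the form $(d,E)$. Such a set is a definable copy of the binary tree. We quantify over $t$ and $\rho$ as labellings of this copy, and relativise to it the MSO definitions of "instance" and "accepting run".

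The next two lemmata are proved in Sections 6 and 7.

**Lemma 4.2** (Soundness). *If $\Psi$ holds, then one can compute $N\in\mathbb N$ with $\operatorname{rank}(\psi)\le N$.*

**Lemma 4.3** (Completeness). *If there is a schedule $e$ such that every instance has a witness obeying $e$, then $\Psi$ holds.*

*Proof of Proposition 3.2.* Item 1 is the composition of the two lemmata. If $\operatorname{rank}(\psi)=n<\omega$, then every instance has a witness obeying the schedule on $n$ that is constantly $0$. Hence $\operatorname{rank}(\psi)<\omega$ is equivalent to $\Psi$. This is decidable by Remark 4.1 and Theorem 2.1(2), and Lemma 4.2 provides the bound. ∎

## 5. Intuitions

The set $B$ is a system of cheap paths, fixed before the instance is known. "Cheap" should mean "containing boundedly many marked vertices". We only ask for well-foundedness, which MSO can express, because for a regular $B$ the two conditions agree.

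It would not be enough to know that every position of a run can be reached by some cheap path. That path might take a step which merely moves the cost into a sibling subtree. Embeddings let us forbid such steps: we keep only those along which the optimal remaining cost falls by no more than what is paid. This choice depends on the instance, but we never have to define it in MSO, since $\Psi$ speaks about all embeddings.

## 6. Soundness

*Proof of Lemma 4.2.* By Theorem 2.1(2), we can compute a set $B$ as in $\Psi$ for which all the languages $B_{p,q}$ are regular. Take a deterministic finite automaton, with $m$ states, whose state after reading a word determines which of these languages contain the word. Put $N=m\cdot|Q|$.

*Every $B$-path contains at most $N$ marked vertices.* Otherwise it contains two marked vertices $(h,q)$ and $(hw,q)$, with $w\neq\epsilon$, such that $h$ and $hw$ lead to the same state of the finite automaton. The segment between them can then be copied to give a $B$-path from $(hw^i,q)$ to $(hw^{i+1},q)$ for every $i$. This contradicts the well-foundedness of $B$.

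Suppose, towards a contradiction, that some instance $t$ has no witness of height at most $N$. For a node $u$ and a state $q$, define

$$\operatorname{val}(u,q)=\min\big(\{N+1\}\cup\{\operatorname{ht}(Z_{\rho'})\mid \rho'\text{ is an accepting run from }q\text{ over }t{\restriction}u\}\big).$$

Then $\operatorname{val}(\epsilon,q_I)=N+1$. Let $g$ be the embedding given by

$$E_{ud}=\{(p,q)\mid \operatorname{val}(u,p)\le c(q)+\operatorname{val}(ud,q)\}.\tag{6.1}$$

Let $\rho$ be the run that $\Psi$ provides for $t$ and $g$, and let $S$ be the set of selected nodes. This set is prefix-closed and contains the root. We abbreviate $\operatorname{val}(u,\rho(u))$ to $\operatorname{val}(u)$.

*Every $u\in S$ has $\operatorname{val}(u)\ge1$.* Take a $B$-path from the source to $(g(u),\rho(u))$. Its vertices have the form $(g(w),q_w)$ with $w\preceq u$. The quantity $\operatorname{val}(w,q_w)$ starts at $N+1$. By (6.1), it can fall only when the path enters a marked vertex, and then only by one. This happens at most $N$ times, which proves the claim.

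Call $u\in S$ *quiet* if no node of $S\cap Z_\rho$ lies strictly below it. Quiet nodes exist, because $Z_\rho$ is a witness and hence well-founded. Choose a quiet node $u$ for which $k=\operatorname{val}(u)$ is greatest, so that $1\le k\le N+1$. Every node $w\in S$ below $u$ is quiet too, and therefore $\operatorname{val}(w)\le k$.

An *exit* is a node $wd\notin S$ whose parent $w$ is in $S$ and below $u$. Exits are pairwise incomparable. At an exit we have $(\rho(w),\rho(wd))\notin E_{wd}$, so

$$c(\rho(wd))+\operatorname{val}(wd)<\operatorname{val}(w)\le k.\tag{6.2}$$

In particular $\operatorname{val}(wd)\le N$, so this value is attained by an accepting run from $\rho(wd)$ over $t{\restriction}wd$. Substitute such a run for the subtree of $\rho$ at each exit. Now consider a branch through $u$ in the resulting run.

- If the branch stays in $S$, it carries the same states as in $\rho$. It satisfies the parity condition and, since $u$ is quiet, has no state with bit $1$ strictly below $u$.
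- Otherwise it passes through an exit. It satisfies the parity condition because the substituted run does. Since $u$ is quiet, (6.2) shows that it has fewer than $k$ states with bit $1$ strictly below $u$.

The subtree at $u$ is therefore an accepting run $\rho'$ from $\rho(u)$ over $t{\restriction}u$ with $\operatorname{ht}(Z_{\rho'})\le k-1$. This contradicts $\operatorname{val}(u)=k$. ∎

## 7. Completeness

*Proof of Lemma 4.3.* Let $e\colon\eta\to\mathbb N$ be the schedule. A *labelled path* is a finite path from the source whose marked vertices carry strictly decreasing ordinals below $\eta$, where the label $\beta$ of a vertex $(h,q)$ must satisfy $e(\beta)\le|h|$. Its *budget* is its last label, or $\eta$ if it has no marked vertex.

Call a vertex $y$ *live* if some labelled path ends in it, and let $b(y)$ be the greatest budget of such a path. The maximum exists because only finitely many labels are available up to the depth of $y$. Let $B$ consist of the edges $y\to y'$ between live vertices such that

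$$b(y)\ge b(y'),\quad\text{with strict inequality if }y'\text{ is marked}.$$

Since ordinals cannot decrease infinitely often, $B$ is well-founded.

Every live vertex $y'$ other than the source has an incoming edge in $B$. Indeed, take a labelled path to $y'$ with budget $b(y')$, and remove its last edge $y\to y'$. What remains is a labelled path to $y$. Its budget is at least $b(y')$, and strictly greater if $y'$ is marked, so the removed edge belongs to $B$. By induction on depth, all live vertices are $B$-reachable.

Now take an instance $t$ and an embedding $g$. Choose an accepting run $\rho$ from $q_I$ over $t$ such that $Z_\rho$ obeys $e$, with counting function $f$. If $u$ is selected, the vertices $(g(w),\rho(w))$ with $w\preceq u$ form a path from the source. Since $|g(w)|=|w|$, the values of $f$ make it a labelled path. So $(g(u),\rho(u))$ is live, and hence $B$-reachable. ∎

This completes the proofs of Proposition 3.2 and Theorem 1.1.

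## 8. Computability of ranks

Applying Proposition 3.2 to other formulae gives the exact value of the rank.

*Proof of Theorem 1.2.* For $k\in\mathbb N$ and $l\in\mathbb N\cup\{\infty\}$, let the MSO formula $\psi_{k,l}(\vec Y,Z)$ state that $Z$ is well-founded and that some $X$ satisfying $\varphi(\vec Y,X)$ can be partitioned into possibly empty sets $X_0,\dots,X_k$ such that:

- (a) if $x\in X_i$, $y\in X_j$, and $x\prec y$, then $i\ge j$;
- (b) for $j<k$, only finitely many nodes of $X_j\setminus Z$ lie below any given node of $X_j$;
- (c) $X_k\subseteq Z$ and $\operatorname{ht}(X_k)\le l$.

Call $(k,l)$ *good* if $\psi_{k,l}$ has the same instances as $\varphi$ and $\operatorname{rank}(\psi_{k,l})<\omega$. This is decidable by Theorem 2.1 and Proposition 3.2(2). We claim that, for finite $l$,

$$(k,l)\text{ is good}\iff\operatorname{rank}(\varphi)\le\omega\cdot k+l.\tag{8.1}$$

Suppose that $(k,l)$ is good. Given an instance, choose $Z$ of finite height and $X$ as above. For $x\in X_j$, let $m(x)$ be the height of $\{y\in X_j\mid y\succ x\}$. If $j<k$, this height is finite by (b) and the choice of $Z$. If $j=k$, it is less than $l$ by (c). By (a), the map $x\mapsto\omega\cdot j+m(x)$ is a counting function into $\omega\cdot k+l$.

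Conversely, suppose that $\operatorname{rank}(\varphi)\le\omega\cdot k+l$. Define a schedule by $e(\omega\cdot j+m)=m$ for $j<k$, and $e(\omega\cdot k+m)=0$ for $m<l$. Given an instance, take a witness $X$ with a counting function $f\colon X\to\omega\cdot k+l$, and put

$$X_j=\{x\in X\mid \omega\cdot j\le f(x)<\omega\cdot(j+1)\},\qquad Z=\{x\in X\mid e(f(x))\le|x|\}.$$

Conditions (a) and (c) are immediate. For (b), let $f(x)=\omega\cdot j+m$ with $j<k$. Every $y\in X_j\setminus Z$ below $x$ satisfies $|y|<e(f(y))\le m$, so there are finitely many such nodes. Thus $Z$ is a $\psi_{k,l}$-witness that obeys $e$. By Proposition 3.2(1), the pair $(k,l)$ is good, which proves (8.1).

Since $X_k\subseteq Z$, a bound on the height of $Z$ also bounds the height of $X_k$. Hence $(k,\infty)$ is good exactly when $(k,l)$ is good for some finite $l$, that is, when $\operatorname{rank}(\varphi)<\omega\cdot(k+1)$. The algorithm finds the least $k$ for which $(k,\infty)$ is good, and then the least $l$ for which $(k,l)$ is good. By (8.1), $\operatorname{rank}(\varphi)=\omega\cdot k+l$. ∎

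**Remark 8.1.** Proposition 3.2 of [9] concerns another measure, the *layered depth* of $X$. This is the ordinal number of rounds needed to erase $X$, where each round erases the nodes that have finitely many remaining nodes below them. That proposition says that the corresponding analogue of $\operatorname{rank}(\varphi)$ is finite or $\omega_1$, and is computable. It too follows from our argument.

In the proof of Lemma 3.3(1), finiteness of the sets $D_x$ shows inductively that only nodes with $n(x)<N-i$ survive $i$ rounds. So a cover of height at most $N$ bounds the layered depth by $N$. In the other direction, layered depth $\gamma$ implies rank at most $\omega\cdot\gamma$: label a node erased in round $\beta<\gamma$ by $\omega\cdot\beta$ plus the number of nodes then remaining below it.

The analogue is therefore finite when $\operatorname{rank}(\varphi)<\omega^2$, and equal to $\omega_1$ otherwise. In the finite case we find it by testing $n=0,1,\dots$, because "layered depth at most $n$" is expressible in MSO.

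## 9. Conclusions

Covers explain the gap between $\omega^2$ and $\omega_1$. Any countable bound on the ranks of witnesses yields covers that obey a common schedule. For an MSO formula, a common schedule forces a finite bound $N$ on their height. Passing from covers back to witnesses costs a factor of $\omega$, which gives $\omega\cdot N$.

We have not tried to optimise the algorithms. In particular, it remains to determine the complexity of computing $\operatorname{rank}(\varphi)$ when $\varphi$ is given by a parity automaton.

## References

[1] B. Afshari, G. Barlucchi, and G. E. Leigh. The limit of recursion in state-based systems. In *FICS*, EPTCS 435, pages 1–12, 2025. arXiv:2511.02594.

[2] M. Bojańczyk. Star height via games. In *LICS*, 2015. arXiv:1708.03603.

[3] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.*, 138:295–311, 1969.

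[4] T. Colcombet and C. Löding. The nesting-depth of disjunctive μ-calculus for tree languages and the limitedness problem. In *CSL*, pages 416–430, 2008.

[5] T. Colcombet and C. Löding. The non-deterministic Mostowski hierarchy and distance-parity automata. In *ICALP (2)*, LNCS 5126, pages 398–409, 2008.

[6] M. Czarnecki. How fast can the fixpoints in modal μ-calculus be reached? In *FICS*, pages 35–39, 2010.

[7] K. Hashiguchi. Limitedness theorem on finite automata with distance functions. *J. Comput. Syst. Sci.*, 24(2):233–244, 1982.

[8] D. Niwiński, P. Parys, and M. Skrzypczak. A dichotomy theorem for ordinal ranks in MSO. In *STACS*, LIPIcs 327, pages 69:1–69:18, 2025.

[9] D. Niwiński, P. Parys, and M. Skrzypczak. A dichotomy theorem for ordinal ranks in MSO. *Log. Methods Comput. Sci.*, 22(3:8), 2026. arXiv:2501.05385.

[10] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.*, 141:1–35, 1969.

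[11] M. O. Rabin. *Automata on Infinite Objects and Church's Problem*. CBMS Regional Conference Series in Mathematics 13, American Mathematical Society, 1972.

[12] M. Skrzypczak and I. Walukiewicz. Deciding the topological complexity of Büchi languages. In *ICALP*, LIPIcs 55, pages 99:1–99:13, 2016.

[13] W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, volume 3, pages 389–455. Springer, 1997.
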